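\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The Limits of Tie-Breaking in Assignment Markets with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a strategy-proof and Pareto optimal auction exists for unit-demand bidders with publicly known budgets. Suppose that there are at least two items, two bidders have the same finite budget, and a third bidder's budget is at least as large. Then every strategy-proof, individually rational auction without subsidies is inefficient on a non-null set of valuations. In all other markets there is a group-strategy-proof auction that is efficient for almost all valuations, and we characterize the markets where efficiency for all valuations is attainable. The same obstruction rules out strategy-proof Pareto-stable matching under a minimum wage, and strategy-proof constrained efficient house allocation under rent control on the full preference domain.

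\noindent\emph{JEL-classification:} C78, D44, D47, D82
\end{abstract}

\section{Introduction}

Results on assignment markets with budget constraints usually come with a genericity assumption. If each bidder wants one item and can pay any amount, the auction that selects the lowest competitive prices is strategy-proof and efficient \citep{Leonard,DG}. With hard budgets this remains true as long as values and budgets are in general position, which means roughly that no two bidders run out of money at the same moment \citep{AMPP,DHW,BBF}. The proviso looks harmless, since one expects that a priority order can settle the remaining ties. However, budgets are often equal by design, as with a uniform spending cap or equal endowments of tokens, and then ties occur for an open set of valuations.

Whether a strategy-proof and Pareto optimal auction exists without the proviso has, to our knowledge, remained open. The impossibility theorems for Pareto optimal auctions with budgets \citep{DLN,FLSS,LaviMay,DHS} use bidders who want several items. The impossibility theorem of \cite{BBF} for unit demand concerns core-selecting mechanisms and bidders who can misreport their budgets.

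In this paper, we answer the question for every number of bidders, every number of items and every vector of public budgets. Two conditions matter. A market has \emph{tied budgets} if there are at least two items, two bidders have the same finite budget, and a third bidder has at least this budget. A market is \emph{large} if it has at least three items and four bidders, two of whom have finite budgets. For individually rational mechanisms without subsidies, we show that
\begin{itemize}
\item[-] if neither condition holds, there is a group-strategy-proof mechanism that is Pareto optimal at every profile of valuations, and if budgets are not tied, this mechanism is Pareto optimal at almost every profile (Theorem~\ref{thm:exist}),
\item[-] if budgets are tied, no strategy-proof mechanism is Pareto optimal even at almost every profile (Theorem~\ref{thm:tied}), and randomizing over such mechanisms does not help (Corollary~\ref{cor:random}),
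\item[-] if the market is large, no strategy-proof mechanism is Pareto optimal at every profile, even when all budgets are distinct (Theorem~\ref{thm:large}).
\end{itemize}
Thus three bidders with the same known budget and two items suffice for a robust conflict between incentives and efficiency. The negative results do not assume stability, envy-freeness, anonymity or continuity of the mechanism.

The source of the conflict is simple. A bidder who loses a tie for an expensive item may buy a cheaper one. The price of the cheaper item can be such that the holder of the expensive item is indifferent between the two. Efficiency then requires the two bidders to swap. Hence the first bidder can obtain the expensive item by pretending to like the cheaper one, and strategy-proofness requires that he obtains it when he does not pretend. Since this applies to each of two rivals, both must win the tie. The work lies in showing that the axioms alone force the indifference. For the positive result, we break ties by perturbing budgets, and we keep track of the bidder whose budget is responsible for each price. This tells us in which markets the swap can occur.

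The paper is organized as follows. Section~\ref{sec:model} contains the model and two basic lemmas. Section~\ref{sec:results} states the main results and outlines their proofs. Section~\ref{sec:app} treats job matching with a minimum wage and house allocation with rent control. The proofs that are not in the text are in the appendices.

\subsection{Related Literature}

The study of Pareto optimal auctions with budgets goes back to \cite{DLN}, whose notion of Pareto optimality we use. For identical units and additive values, they obtain a strategy-proof Pareto optimal auction when budgets are public and an impossibility when they are private. With public budgets, there are impossibilities for complementary units \citep{LaviMay}, for heterogeneous items \citep{FLSS,DHS}, and for decreasing marginal values \citep{GMP}. In each of these, some bidder demands more than one item.

For unit demand, \cite{DG} show that the lowest equilibrium prices give a group-strategy-proof mechanism whenever utility is continuous and unbounded in money. \cite{MS} characterize this mechanism by strategy-proofness, efficiency, individual rationality and the absence of subsidies for losers. Hard budgets make utility discontinuous. \cite{AMPP} and \cite{DHW} recover strategy-proofness in general position, and \cite{ABHLT} obtain a Pareto optimal position auction for distinct budgets. The closest paper to ours is \cite{BBF}. They give an ascending auction that is incentive compatible and Pareto optimal if at most one bidder reaches his budget in each round. They also show that no incentive compatible mechanism always selects a core outcome when budgets are private, and they note that the impossibility of \cite{DLN} does not extend to unit demand. We show that with public budgets the core is no obstacle, whereas Pareto optimality is.

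Our construction builds on two earlier ideas. Perturbing an instance into general position is suggested by \cite{AMPP}. Embedding a market with ties, together with a priority order, into the model of \cite{DG} is due to \cite{DLP}. They obtain a group-strategy-proof Pareto-stable mechanism for marriage markets with indifferences, a result that \cite{KS} extend to gross substitutes. Section~\ref{sec:jobs} shows that no such mechanism need exist once transfers are continuous but bounded. Finally, \cite{AS} study house allocation with price ceilings and obtain a constrained efficient and non-manipulable rule for almost all preference profiles. Section~\ref{sec:rent} shows that a restriction of this kind is necessary.

\section{Model}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of {\bf bidders} and a set $M$ of $m$ {\bf items}. We write $\emptyset$ for receiving no item. Bidder $i$ has a publicly known {\bf budget} $b_i\in(0,\infty]$, and we label the bidders so that
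$$b_1\le b_2\le\dots\le b_n.$$
Bidder $i$ has a private {\bf valuation} $v_i\in\mathbb{R}_+^M$, and we let $v_i(\emptyset):=0$. A {\bf profile} is a list $v=(v_i)_{i\in N}$ of valuations. The terms ``null'' and ``almost every'' refer to Lebesgue measure.

An {\bf assignment} $\mu$ gives each bidder $i$ some $\mu_i\in M\cup\{\emptyset\}$, and gives each item to at most one bidder, its {\bf holder}. An {\bf outcome} $(\mu,t)$ consists of an assignment and payments $t\in\mathbb{R}^N$ with $t_i\le b_i$. It gives bidder $i$ the utility $u_i:=v_i(\mu_i)-t_i$ and the seller the revenue $\sum_i t_i$. An outcome is
\begin{itemize}
\item {\bf admissible} if it is individually rational and has no subsidies, i.e.\ $0\le t_i\le v_i(\mu_i)$ for each $i$,
\item {\bf Pareto optimal} if no outcome makes all bidders and the seller weakly better off and one of them strictly better off.
\end{itemize}
An admissible outcome defines {\bf prices}: $p(x)$ is the payment of the holder of item $x$, and unassigned items and $\emptyset$ have price $0$. The outcome is {\bf stable} if $p(x)<b_i$ implies $v_i(x)-p(x)\le u_i$ for all $i$ and $x$. In words, no bidder can profitably outbid a holder.

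\begin{remark}
As in \cite{DLN}, a dominating outcome may involve negative payments, so that a bidder can be compensated for giving up an item. It is without loss of generality that bidders receive at most one item. If a mechanism hands out bundles, of which a bidder uses the best item, we can replace each bundle by its best item according to the reported valuation. This preserves strategy-proofness, admissibility and Pareto optimality.\qed
\end{remark}

We test Pareto optimality with the following lemma.

\begin{lemma}\label{lem:trade}
Let $(\mu,t)$ be admissible and Pareto optimal.
\begin{enumerate}
\item Let $\mu'$ be an assignment and $\Delta_i:=v_i(\mu'_i)-v_i(\mu_i)$. Then the {\bf surplus} $\sum_i\min\{\Delta_i,b_i-t_i\}$ is at most $0$. If it equals $0$, then $\Delta_i\le b_i-t_i$ for each $i$.
\item Suppose that $v_i(\mu_i)\le\nu$, and that item $x\ne\mu_i$ is unassigned or worth at most $w\ge0$ to its holder. Then $\min\{v_i(x),b_i\}-\nu\le w$.
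\end{enumerate}
\end{lemma}
\begin{proof}
Let $t'_i:=t_i+\min\{\Delta_i,b_i-t_i\}$. In the outcome $(\mu',t')$, each bidder is weakly better off, and strictly so if $\Delta_i>b_i-t_i$. Revenue changes by the surplus. This proves the first part. For the second part, give $x$ to $i$ and $\emptyset$ to the holder of $x$, and use $t_i\le\nu$.
\end{proof}

\subsection{Mechanisms}

A {\bf mechanism} assigns an admissible outcome to each profile. It is {\bf strategy-proof} if no bidder can ever gain by misreporting his valuation. It is {\bf group-strategy-proof} if no coalition can ever make all of its members strictly better off by misreporting.

Given a strategy-proof mechanism and the reports $v_{-i}$ of the other bidders, let $P_i(x\mid v_{-i})$ be the payment of $i$ at a report for which he receives $x$. Let $P_i(x\mid v_{-i}):=\infty$ if there is no such report. We call these numbers the {\bf menu} of $i$, and we omit $v_{-i}$ when it is clear from the context. The following is the usual taxation principle.

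\begin{lemma}\label{lem:menu}
The menu is well defined, and each finite $P_i(x)$ lies in $[0,b_i]$. At each report $v_i$, bidder $i$ receives a maximizer of $v_i(x)-P_i(x)$, and the maximum is non-negative.
\end{lemma}
\begin{proof}
If two reports gave $x$ at different payments, the bidder with the more expensive one would misreport. The maximization is a restatement of strategy-proofness, and the bounds follow from admissibility.
\end{proof}

In particular, $i$ receives item $x$ whenever $v_i(x)-P_i(x)>v_i(x')$ for all $x'\in M\cup\{\emptyset\}$ other than $x$.

\subsection{Two Conditions on Markets}

Our results are stated in terms of the following conditions on $n$, $m$ and the budgets.

\medskip\noindent
{\bf Tied Budgets (TB)}: We have $m\ge2$, and $b_i=b_{i+1}<\infty$ for some $i\le n-2$.

\medskip\noindent
{\bf Large Market (LM)}: We have $m\ge3$, $n\ge4$ and $b_2<\infty$.

\medskip\noindent
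A tie between only the two highest budgets does not count as TB. Neither condition holds if there is one item, if there are at most two bidders, or if at most one budget is finite.

\section{Results}\label{sec:results}

\subsection{The Priority Auction}\label{sec:priority}

We first construct a mechanism that breaks ties in favor of bidders with a higher index. For $\varepsilon\in(0,1)$, define perturbed budgets and payment costs by
$$\beta_i:=b_i+i\varepsilon,\qquad g_i(q):=q+\varepsilon^{-2}\max\{0,q-\beta_i\},$$
where $g_i(q):=q$ if $b_i=\infty$. In the {\bf $\varepsilon$-market} there are no budget constraints. Bidder $i$ has utility $v_i(x)-g_i(q)$ from item $x$ at price $q$, and utility $0$ from $\emptyset$. He {\bf demands} the alternatives that maximize his utility. An {\bf equilibrium} consists of non-negative prices and an assignment such that each bidder receives something he demands and unassigned items have price $0$.

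Utility in the $\varepsilon$-market is continuous and strictly decreasing in the price, and it has full range. For such markets, \cite{DG} prove two facts. First, there is a coordinate-wise least equilibrium price vector, which we denote by $p^\varepsilon$. Second, if an equilibrium with least prices is selected for each profile of reports, then no coalition of bidders can make all of its members strictly better off by misreporting.

For fixed $v$, the vector $p^\varepsilon$ and the equilibrium utilities are bounded semialgebraic functions of $\varepsilon$. Hence they converge as $\varepsilon\to0$. Let $p:=\lim_{\varepsilon\to 0} p^\varepsilon$. Let $\mu$ be the first assignment, in some fixed list, that forms an equilibrium with $p^\varepsilon$ for arbitrarily small $\varepsilon$. The {\bf priority auction} selects $\mu$ and charges $t_i:=p(\mu_i)$.

\begin{theorem}[\bf Existence]\label{thm:exist}
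The priority auction is a group-strategy-proof mechanism that always selects a stable outcome.
\begin{enumerate}
\item If neither TB nor LM holds, it is Pareto optimal at every profile.
\item If TB does not hold, it is Pareto optimal at almost every profile.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:exist} and rests on two lemmas. The first says that a stable outcome can only be improved by reassigning items at unchanged prices.

\begin{lemma}\label{lem:same}
Let $(\mu,t)$ be stable with prices $p$, and let $(\mu',t')$ Pareto dominate it. Then $t'_i=p(\mu'_i)$ for each $i$, and $\mu'$ assigns every item with a positive price.
\end{lemma}
\begin{proof}
Let $x=\mu'_i$. If $p(x)\ge b_i$, then $t'_i\le p(x)$. Otherwise $t'_i\le v_i(x)-u_i\le p(x)$ by stability. Thus $\sum_it'_i\le\sum_ip(\mu'_i)\le\sum_{x\in M}p(x)=\sum_it_i$. Revenue does not fall, so all of these inequalities are equalities.
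\end{proof}

The second lemma records what remains of the tie-breaking in the limit. We have $p^\varepsilon(x)=p(x)+\ell(x)\varepsilon+O(\varepsilon^2)$, where the {\bf level} $\ell(x)$ is either $0$ or the index of the bidder whose budget is responsible for the price of $x$. We say that $i$ is {\bf capped} at $x$ if $p(x)=b_i$ and $\ell(x)\ge i$. Let $\Lambda(v)$ be the set of integer linear combinations of the numbers $v_i(x)$.

\begin{lemma}\label{lem:level}
For each profile $v$, there are levels $\ell:M\cup\{\emptyset\}\to\{0,\dots,n\}$ and a linear order $\prec$ on $M\cup\{\emptyset\}$ such that the priority auction satisfies the following.
\begin{enumerate}
\item The outcome is admissible. Unassigned items and $\emptyset$ have price $0$ and level $0$.
\item If $p(\mu_i)=b_i$, then $\ell(\mu_i)<i$.
\item If $p(x)\le b_i$ and $i$ is not capped at $x$, then $v_i(x)-p(x)\le u_i$. In case of equality, $\ell(x)\ge\ell(\mu_i)$.
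\item If $\ell(x)=k>0$, then $\mu_k\prec x$ and $p(x)-b_k\in\Lambda(v)$. Moreover, some item of price $b_k$ and level $k$ is held by a bidder $h>k$.
\item Some bidder $i$ has $\ell(\mu_i)=0$.
\end{enumerate}
\end{lemma}

A Pareto improvement must contain a trading cycle in which some bidder $j$ moves to an item at which he is capped. Following the levels around the cycle, we find bidders $j<k<h$ such that $h$ holds an item priced at $b_k$. If $b_j=b_k$, budgets are tied. Otherwise three items with different prices are involved and the market is large. The following example shows the inefficiency that arises under TB, and why the obvious repair fails.

\begin{example}\label{ex}
There are two items $a,c$ and three bidders, each with a budget of $10$. Their values for $(a,c)$ are
$$v_1=(30,7),\qquad v_2=(20,0),\qquad v_3=(13,8).$$
The priority auction sells $a$ to bidder~3 for $10$ and $c$ to bidder~1 for $5$. Bidder~3 is indifferent between the two items at these prices. If bidders~1 and~3 swap, revenue is unchanged and the utility of bidder~1 rises from $2$ to $20$. The same happens at all nearby profiles.

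Suppose that we modify the auction by carrying out the swap. If $v_1=(30,0)$, bidder~2 wins $a$, bidder~3 takes $c$ for free, and bidder~1 gets nothing. Bidder~1 then gains by reporting $(30,7)$.\qed
\end{example}

\subsection{Tied Budgets}\label{sec:tied}

Our main result is that no mechanism avoids the problem in Example~\ref{ex}.

\begin{theorem}[\bf Robust Impossibility]\label{thm:tied}
Under TB, for every strategy-proof mechanism, the set of profiles at which its outcome is not Pareto optimal is not null.
\end{theorem}

The proof is in Appendix~\ref{app:tied}. We outline it here. Let $j$ and $l$ have the same budget $b$ and want only item $a$. Let $k$ be indifferent between $a$ at price $b$ and $c$ at price $\theta<b$. One of the two rivals, say $j$, does not have $a$ on his menu. If $c$ cost at most $\theta$ on his menu, some type of $j$ would end up in the inefficient position of bidder~1 in Example~\ref{ex}. So $c$ costs more than $\theta$.

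If $b_k>b$, this is inefficient as well. Let $j$ value $c$ slightly above $\theta$, and lower the value of $l$ for $a$ to just above $b$. By strategy-proofness $l$ keeps $a$. But now $j$ and $k$ can jointly buy him out.

If $b_k=b$, bidder $k$ cannot afford his share of the buy-out, and we need a different argument. We show that exclusion is reciprocal. If a valuation of $k$ removes $a$ from the menu of $j$, then almost all valuations of $j$ in a suitable range remove $a$ from the menu of $k$. Each bidder excludes exactly one of the other two, and three bidders cannot be split into pairs.

Consider now a lottery over strategy-proof mechanisms, i.e.\ a universally strategy-proof randomized mechanism. Assume that the event that the outcome is Pareto optimal is jointly measurable in the draw and the profile. Theorem~\ref{thm:tied} and Fubini's theorem give the following.

\begin{corollary}\label{cor:random}
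Under TB, every lottery over strategy-proof mechanisms is inefficient with positive probability on a set of profiles of positive measure.
\end{corollary}

\subsection{Distinct Budgets}\label{sec:large}

Bidders with different budgets can still run out of money at the same moment, on different items. This happens only on a null set of profiles, but in a large market that set cannot be handled efficiently.

\begin{theorem}\label{thm:large}
Under LM, no strategy-proof mechanism is Pareto optimal at every profile.
\end{theorem}

The proof is in Appendix~\ref{app:large}. It gives each of the two poorest bidders a target item of his own. Two richer bidders link the prices of the targets to that of a third item. Theorems~\ref{thm:exist} to~\ref{thm:large} together classify all markets.

\begin{corollary}[\bf Classification]\label{cor:class}
\leavevmode
\begin{enumerate}
\item A strategy-proof mechanism that is Pareto optimal at almost every profile exists if and only if TB fails.
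\item A strategy-proof mechanism that is Pareto optimal at every profile exists if and only if both TB and LM fail.
\end{enumerate}
In both cases the mechanism can be chosen to be group-strategy-proof and stable.
\end{corollary}

\section{Applications}\label{sec:app}

\subsection{Job Matching with a Minimum Wage}\label{sec:jobs}

Let $N$ be a set of workers and $M$ a set of firms with one position each. Worker $i$ produces a known output $y_i$ at any firm. Salaries can be any real number not below a minimum wage $\underline{s}<\min_i y_i$. A contract with salary $s$ gives the firm the profit $t_i=y_i-s$, which is at most $b_i:=y_i-\underline{s}$. It gives the worker the utility $v_i(x)-t_i$, where $v_i(x)\ge0$ is the sum of his output and his privately known, possibly negative, taste for firm $x$. Unmatched agents get $0$.

A matching with salaries is {\bf Pareto-stable} if it satisfies three conditions: all payoffs are non-negative, no worker and firm can both gain from a contract, and no other matching with salaries Pareto dominates it for the workers and the firms. The first two conditions say exactly that the outcome is admissible and stable.

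\begin{corollary}\label{cor:jobs}
A Pareto-stable mechanism that is strategy-proof for the workers exists if and only if the numbers $n$, $m$ and $b_i=y_i-\underline{s}$ satisfy neither TB nor LM.
\end{corollary}
\begin{proof}
A Pareto improvement for the workers and the firms is also one for the bidders and a single seller. Conversely, by Lemma~\ref{lem:same}, an improvement of a stable outcome for the bidders and a single seller leaves the profit of each firm unchanged. So it is an improvement for the workers and the firms. Hence an outcome is Pareto-stable if and only if it is stable and Pareto optimal. The claim follows from Corollary~\ref{cor:class}.
\end{proof}

Strategy-proof Pareto-stable mechanisms exist when salaries are unrestricted \citep{DG} and when there are no salaries \citep{DLP}. Between these extremes, they fail to exist already with two firms and three equally productive workers.

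\subsection{House Allocation with Rent Control}\label{sec:rent}

Next, we attach the limits on payments to the items, as in \cite{AS}. Each house $x\in M$ has a price ceiling $\kappa_x\in[0,\infty]$ and a strict priority order over the agents. Agents have no budget constraints. They have quasi-linear preferences with valuations $v_i\in\mathbb{R}^M$, and $\emptyset$ is always available at price $0$.

Given an assignment $\mu$ and prices $p$, agent $i$ {\bf envies} house $x$ if $v_i(x)-p(x)>v_i(\mu_i)-p(\mu_i)$. The pair $(\mu,p)$ is a {\bf rationing equilibrium} if
\begin{itemize}
\item $0\le p(x)\le\kappa_x$ for each house $x$, unassigned houses have price $0$, and all utilities are non-negative,
\item whenever $i$ envies $x$, we have $p(x)=\kappa_x$ and $x$ is held by an agent with higher priority for $x$ than $i$.
\end{itemize}
It is {\bf constrained efficient} if no rationing equilibrium with the same prices Pareto dominates it for the agents.

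\begin{theorem}[\bf Rent Control]\label{thm:rent}
Suppose that two houses have finite ceilings and a third house has a positive ceiling. Suppose also that, at the first two houses, some two agents have higher priority than some two other agents. Then no strategy-proof rule selects a constrained efficient rationing equilibrium at every profile.
\end{theorem}

The proof is in Appendix~\ref{app:rent}. The hypothesis on priorities holds for any common priority order over at least four agents. The conclusion carries over to all domains that contain the quasi-linear preferences, and to all stronger notions of efficiency. Thus the restriction to almost all profiles in \cite{AS} cannot be removed by choosing a different rule.

\section{Conclusion}

We have classified the assignment markets with public budgets in which strategy-proofness is compatible with Pareto optimality. General position is an essential assumption. Without it, a priority order preserves incentives and stability. However, no strategy-proof way of breaking ties preserves efficiency in large markets, and with tied budgets the inefficiency is not confined to a null set.

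Two questions remain. First, Corollary~\ref{cor:random} covers lotteries over strategy-proof mechanisms, but not mechanisms that are strategy-proof only in expectation. Can such a mechanism be Pareto optimal ex post in every market with unit demand? Second, Theorem~\ref{thm:tied} does not say how often the inefficiency must occur. For a given distribution of values, it would be interesting to know which strategy-proof mechanism minimizes its probability.

\appendix

\section{Proofs for Section~\ref{sec:priority}}\label{app:exist}

We use a known property of least equilibrium prices \citep{DG,MS}. For completeness we prove it for the $\varepsilon$-market, by a perturbation argument in the manner of \cite{ADG}.

\begin{lemma}\label{lem:setter}
Let $(\mu,p^\varepsilon)$ be an equilibrium with least prices, and let $X$ be a non-empty set of items with positive prices. Then some bidder $i$ with $\mu_i\notin X$ demands an item in $X$.
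\end{lemma}
\begin{proof}
Suppose not. All items in $X$ are assigned. Let $H$ be the set of their holders, and let $\sigma_{ix}\ge1$ be the left derivative of $g_i$ at $p^\varepsilon(x)$. Among the bijections $\phi:H\to X$ that give each bidder an item he demands, choose one that maximizes $\sum_i\log\sigma_{i\phi(i)}$. By linear programming duality, there are numbers $\alpha_i,\gamma_x$ with $\alpha_i+\gamma_x\ge\log\sigma_{ix}$ whenever $i\in H$ demands $x\in X$, with equality for $x=\phi(i)$.

Lower the price of each $x\in X$ by $\eta e^{-\gamma_x}$ for a small $\eta>0$. For $i\in H$, the utility from $\phi(i)$ rises by $\eta e^{\alpha_i}$, and the utility from any other item that he demanded rises by at most this amount. Alternatives that a bidder did not demand are still not demanded if $\eta$ is small. Thus assigning $X$ according to $\phi$ gives an equilibrium with lower prices, a contradiction.
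\end{proof}

\subsection*{Proof of Lemma~\ref{lem:level}}
\begin{proof}
Take a sequence $\varepsilon\to0$ along which $(\mu,p^\varepsilon)$ is an equilibrium. For each such $\varepsilon$, define an order $\prec$ as follows. Start with $\emptyset$, followed by the items with $p^\varepsilon(x)=0$. Then repeatedly apply Lemma~\ref{lem:setter} to the set of remaining items and append the item that it provides. In this way, each item $x$ with $p^\varepsilon(x)>0$ is demanded by a bidder $s(x)$ with $\mu_{s(x)}\prec x$.

Pass to a subsequence along which the following do not depend on $\varepsilon$: the order $\prec$, the map $s$, the set of items with price $0$, and the set of items with $p^\varepsilon(x)>\beta_{s(x)}$. From now on $\varepsilon$ ranges over this subsequence. With $p^\varepsilon(\emptyset):=0$, define recursively
$$\ell(x):=\begin{cases}0&\text{if }p^\varepsilon(x)=0,\\ s(x)&\text{if }p^\varepsilon(x)>\beta_{s(x)},\\ \ell(\mu_{s(x)})&\text{otherwise.}\end{cases}$$

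\begin{claim}\label{cl:expansion}
For each $x\in M\cup\{\emptyset\}$, the following holds for small $\varepsilon$.
\begin{enumerate}
\item[(i)] $p^\varepsilon(x)=p(x)+\ell(x)\varepsilon+O(\varepsilon^2)$.
\item[(ii)] If $\ell(x)=k>0$, then $\mu_k\prec x$ and $p(x)-b_k\in\Lambda(v)$, and some item $y$ has $\ell(y)=k$ and $p(y)=b_k$.
\item[(iii)] If $x=\mu_h$, then $p^\varepsilon(x)\le\beta_h$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $V$ be the largest value in $v$. If a bidder $i$ demands $x$, then $g_i(p^\varepsilon(x))\le V$, and hence
\begin{equation}\label{eq:over}
p^\varepsilon(x)\le\beta_i+V\varepsilon^2.
\end{equation}
We use induction along $\prec$. The claim is trivial if $p^\varepsilon(x)=0$. Otherwise let $i:=s(x)$.

If $p^\varepsilon(x)>\beta_i$, then \eqref{eq:over} gives $p^\varepsilon(x)=b_i+i\varepsilon+O(\varepsilon^2)$. So (i) holds, and (ii) holds with $y=x$.

If $p^\varepsilon(x)\le\beta_i$, note that also $p^\varepsilon(\mu_i)\le\beta_i$ by induction. Since $i$ demands both $x$ and $\mu_i$, we get
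$$p^\varepsilon(x)=p^\varepsilon(\mu_i)+v_i(x)-v_i(\mu_i).$$
So (i) and (ii) for $x$ follow from (i) and (ii) for $\mu_i\prec x$.

For (iii), suppose that $p^\varepsilon(x)>\beta_h$ for arbitrarily small $\varepsilon$. For these $\varepsilon$, inequality \eqref{eq:over} gives $p^\varepsilon(x)=b_h+h\varepsilon+O(\varepsilon^2)$. Thus $\ell(x)=h$ by (i), and $\mu_h\prec x$ by (ii). This contradicts $x=\mu_h$.
\end{proof}

We now verify the five parts of the lemma.

\emph{Part 1.} By (iii), bidder $i$ has the equilibrium utility $v_i(\mu_i)-p^\varepsilon(\mu_i)\ge0$, and $0\le p^\varepsilon(\mu_i)\le\beta_i$. Taking limits shows that $t_i\le b_i$ and that the outcome is admissible. Unassigned items have $p^\varepsilon(x)=0$.

\emph{Part 2.} If $p(\mu_i)=b_i$, then $\ell(\mu_i)\le i$ by (i) and (iii), and $\ell(\mu_i)\ne i$ by (ii).

\emph{Part 3.} Either $p(x)<b_i$, or $p(x)=b_i$ and $\ell(x)<i$. In both cases (i) gives $p^\varepsilon(x)\le\beta_i$ for small $\varepsilon$. Since $i$ demands $\mu_i$, we have $v_i(x)-p^\varepsilon(x)\le v_i(\mu_i)-p^\varepsilon(\mu_i)$. Now insert (i) and compare the terms of order $1$ and of order $\varepsilon$.

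\emph{Part 4.} By (ii), it remains to consider the holder of $y$. Since $y$ has a positive level, it has a holder $h$, and $b_h\ge p(y)=b_k$. If $b_h>b_k$, then $h>k$ by our labeling. If $b_h=b_k$, then $k=\ell(y)<h$ by Part~2.

\emph{Part 5.} If all prices $p^\varepsilon(x)$ are $0$, there is nothing to prove. Otherwise let $x$ be the first item with a positive price. Then $\mu_{s(x)}$ has level $0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:exist}}
\begin{proof}
Admissibility and stability follow from Parts~1 and~3 of Lemma~\ref{lem:level}.

Suppose that all members of a coalition gain strictly when the reports change from the true profile $v$ to $v'$. Let $\mu'$ be the assignment chosen at $v'$, and let $\varepsilon\to0$ along the subsequence used for $v'$ in the previous proof. Let $q^\varepsilon$ be the least prices at $v'$. By Claim~\ref{cl:expansion}(iii), the true utility of member $i$ in the $\varepsilon$-market after the deviation is $v_i(\mu'_i)-q^\varepsilon(\mu'_i)$. This converges to his utility from the deviation in the priority auction. His equilibrium utility in the $\varepsilon$-market at $v$ has a limit as $\varepsilon\to0$, and Claim~\ref{cl:expansion}(iii) applied to $v$ shows that this limit is $u_i$. So for small $\varepsilon$ all members gain strictly in the $\varepsilon$-market. This contradicts the result of \cite{DG}.

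Next, suppose that the outcome $(\mu,t)$ at $v$ is Pareto dominated by $(\mu',t')$. In the rest of the proof, ``Part'' refers to Lemma~\ref{lem:level}. By Lemma~\ref{lem:same}, we have $t'_i=p(\mu'_i)\le b_i$ for each $i$, and revenue is unchanged. Call $i$ \emph{capped} if he is capped at $\mu'_i$. By Part~3, a bidder $i$ who is not capped satisfies
\begin{equation}\label{eq:uncapped}
v_i(\mu'_i)-p(\mu'_i)=v_i(\mu_i)-p(\mu_i)\quad\text{and}\quad\ell(\mu'_i)\ge\ell(\mu_i).
\end{equation}
Some bidder gains strictly, so some bidder is capped.

Start with a capped bidder $i$. The item $\mu'_i$ has a positive level, so it has a holder under $\mu$. Whether or not this holder is capped, his item under $\mu'$ again has a positive level. Continuing in this way, and using that $\mu'$ assigns each item at most once, we return to $i$. We obtain a cycle $C$ of bidders in which each receives the item of the next. All items in the cycle have positive levels. By Part~2, a capped bidder changes his item, so $m\ge2$.

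For $j\in C$, let $j^-$ be the last capped bidder who precedes $j$ in the cycle. If $j$ is the only capped bidder in $C$, then $j^-=j$. By \eqref{eq:uncapped},
\begin{equation}\label{eq:cycle}
\ell(\mu_j)\ge j^-\quad\text{and}\quad p(\mu_j)-b_{j^-}\in\Lambda(v).
\end{equation}

For the first statement, let $j$ be the capped bidder in $C$ with the smallest index, and let $k:=\ell(\mu_j)$. Then $k\ge j$ by \eqref{eq:cycle}, and $k\ne j$ by Part~4. Hence $p(\mu_j)<b_j$ by Part~2. By Part~4, an item $y$ of price $b_k$ and level $k$ is held by a bidder $h>k>j$. If $b_j=b_k$, then TB holds. Otherwise
$$p(\mu_j)<b_j=p(\mu'_j)<b_k=p(y).$$
So there are three distinct items of positive level. They have three distinct holders, and by Part~5 there is a fourth bidder. Since $b_2\le b_k<\infty$, LM holds.

For the second statement, suppose that TB fails. Let $j$ be the capped bidder in $C$ for whom $\mu_j$ comes first in the order $\prec$, and let $k:=\ell(\mu_j)$. By Part~4 we have $\mu_k\prec\mu_j$, so $k\ne j^-$. Thus $k>j^-$ by \eqref{eq:cycle}. By Part~4 there is a bidder $h>k$. As TB fails, this implies $b_{j^-}\ne b_k$. Part~4 and \eqref{eq:cycle} give $b_k-b_{j^-}\in\Lambda(v)$. For a fixed number $d\neq0$, the set of profiles with $d\in\Lambda(v)$ is a countable union of hyperplanes. Hence the inefficient profiles form a null set.
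\end{proof}

\section{Proof of Theorem~\ref{thm:tied}}\label{app:tied}

\begin{proof}
Suppose that a strategy-proof mechanism is Pareto optimal outside a null set.

\begin{claim}\label{cl:regular}
There is a set $G$ of profiles with null complement such that the mechanism is Pareto optimal on $G$, and such that for each $v\in G$ and $i\in N$ we have $(v'_i,v_{-i})\in G$ for almost every $v'_i$.
\end{claim}
\begin{proof}
Let $Z_0$ be a Borel null set that contains the inefficient profiles. Obtain $Z_{r+1}$ from $Z_r$ by adding each profile $v$ for which, for some $i$, the section $\{v'_i:(v'_i,v_{-i})\in Z_r\}$ is not null. By Fubini's theorem, each $Z_r$ is a Borel null set. Let $G$ be the complement of $\bigcup_rZ_r$.
\end{proof}

We call the profiles in $G$ \emph{regular}. From a regular profile, any bidder can switch to a valuation in any given non-empty open set so that the profile stays regular. Every switch below is made in this way.

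By TB, there are two items $a,c$ and three \emph{active} bidders, two with budget $b<\infty$ and one with budget at least $b$. Let $\delta:=b/10$ and $I_0:=(b/3,2b/3)$. A valuation is \emph{eager} if its value for $a$ exceeds $b+\delta$ and all its other values are below $\delta$. By Lemma~\ref{lem:menu}, an eager bidder $i$ with budget $b$ receives $a$ whenever $P_i(a)<\infty$.

Fix a regular profile at which each active bidder $i$ has an eager valuation $A_i$, and all values of the inactive bidders are below $\delta$. The reports of the inactive bidders never change, and we omit them from the notation.

For a valuation $\tau$, let $\nu$ be its largest value for an alternative other than $a$ and $c$, and let
$$\theta:=b-\tau(a)+\tau(c),\qquad\zeta:=\tau(c)-\nu.$$
So $\tau$ is indifferent between $a$ at price $b$ and $c$ at price $\theta$. For a non-empty open interval $I\subseteq I_0$, we call $\tau$ \emph{pivotal in $I$} if $\theta\in I$, $\tau(c)\in I$ and $\theta<\zeta$. These valuations form a non-empty open set. \emph{Pivotal} means pivotal in $I_0$.

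In the next two claims, $j,k,l$ are the active bidders, with $b_j=b_l=b$. We consider a regular profile at which $l$ is eager and $k$ has a pivotal valuation with parameters $\nu,\theta,\zeta$. If $k$ holds neither $a$ nor $c$, then the second part of Lemma~\ref{lem:trade} shows that
\begin{equation}\label{eq:buy}
c\text{ has a holder who values it at }\zeta\text{ or more.}
\end{equation}

\begin{claim}\label{cl:eager}
Suppose that $j$ does not hold $a$, and that if he holds $c$, he values it below $\delta$. Then $l$ holds $a$.
\end{claim}
\begin{proof}
Suppose not. Then $l$ holds something worth less than $\delta$ to him and pays less than $\delta$. Giving $a$ to $l$ contributes more than $b-\delta$ to the surplus. If $k$ does not hold $a$, its holder, if any, is inactive and loses less than $\delta$. If $k$ holds $a$, we move him to $c$, where he loses $b-\theta<2b/3$. The holder of $c$, if there is one other than $l$, then loses less than $\delta$. In both cases the surplus exceeds $b/3-2\delta>0$, contradicting Lemma~\ref{lem:trade}.
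\end{proof}

\begin{claim}\label{cl:swap}
If $P_j(a)=\infty$, then $P_j(c)>\theta$.
\end{claim}
\begin{proof}
Suppose that $P_j(c)\le\theta$. Let $j$ switch to a valuation with $\theta<v_j(c)<\zeta$, with $v_j(a)>2b$, and with all other values below $v_j(c)-\theta$. By Lemma~\ref{lem:menu} he receives $c$. By \eqref{eq:buy}, $k$ holds $a$. Now let $j$ and $k$ swap. We have $\Delta_k=-(b-\theta)$ and
$$\Delta_j>b\ge b-t_j\ge b-\theta.$$
So the surplus is non-negative while $\Delta_j>b_j-t_j$. This contradicts Lemma~\ref{lem:trade}.
\end{proof}

\medskip\noindent{\bf Case 1: one active bidder $k$ has $b_k>b$.}
Starting from $(A_j,A_k,A_l)$, let $k$ switch to a pivotal valuation. The two eager bidders cannot both receive $a$. So we may assume that $P_j(a)=\infty$. By Claim~\ref{cl:swap}, $\pi:=P_j(c)>\theta$. Choose $y_0$ with $\theta<y_0<\min\{\pi,\zeta\}$, and choose $\rho\in(0,\delta)$ with $3\rho<y_0-\theta$ and $5\rho<b_k-b$.

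Let $j$ switch to a valuation whose value $y$ for $c$ satisfies $y_0<y<\min\{\pi,\zeta\}$ and whose other values are below $\rho$. He receives neither $a$ nor $c$. By Claim~\ref{cl:eager}, $l$ holds $a$, so $P_l(a)\le b$.

Next let $l$ switch to a valuation whose value for $a$ lies in $(b+\rho,b+2\rho)$ and whose other values are below $\rho$. Call the resulting profile $w$. At $w$, bidder $l$ still holds $a$. All bidders other than $k$ value $c$ at $y$ or less, and $y<\zeta$. So the second part of Lemma~\ref{lem:trade} implies that $k$ holds $c$.

We claim that $k$ pays less than $y+2\rho$ at $w$. To see this, let $k$ switch to a valuation whose value for $c$ lies in $(y+\rho,y+2\rho)$ and whose other values are below $\rho$. By the second part of Lemma~\ref{lem:trade}, he receives $c$. Hence $P_k(c\mid w_{-k})<y+2\rho$.

Now consider the following reassignment at $w$: bidder $j$ takes $c$, bidder $k$ takes $a$, and bidder $l$ takes $\emptyset$. Before the reassignment, $j$ holds something worth less than $\rho$ to him. So the surplus is at least
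$$(y-\rho)+\min\{b-\theta,\;b_k-y-2\rho\}-(b+2\rho)=\min\{y-\theta-3\rho,\;b_k-b-5\rho\}>0.$$
This contradicts Lemma~\ref{lem:trade}.

\medskip\noindent{\bf Case 2: all three active bidders have budget $b$.}
Let $j,k,l$ be the active bidders in any order. A pivotal valuation $\tau$ of $k$ is \emph{regular} if the profile $(A_j,\tau,A_l)$ is regular. Almost all pivotal valuations are regular. We say that $\tau$ \emph{excludes} $j$ if $P_j(a)=\infty$ when $k$ reports $\tau$ and $l$ reports $A_l$.

A regular pivotal valuation of $k$ excludes exactly one of $j$ and $l$. Indeed, if it excluded neither, both would receive $a$. If it excluded both, neither would receive $a$, contradicting Claim~\ref{cl:eager}.

We say that $k$ \emph{blocks} $j$ on $I$ if almost every valuation of $k$ that is pivotal in $I$ excludes $j$. In that case $k$ also blocks $j$ on each subinterval of $I$.

\begin{claim}\label{cl:reciprocal}
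Suppose that a regular valuation $\tau$ of $k$ is pivotal in $I$ and excludes $j$. Then $j$ blocks $k$ on a non-empty open interval $I'\subseteq I$.
\end{claim}
\begin{proof}
Let $\theta,\zeta$ be the parameters of $\tau$, and let $\pi$ be the price of $c$ on the menu of $j$ when $k$ reports $\tau$ and $l$ reports $A_l$. By Claim~\ref{cl:swap}, the interval $I':=(\theta,\min\{\pi,\zeta\})\subseteq I$ is non-empty. Let $\tau'$ be pivotal in $I'$, with parameters $\nu',\theta',\zeta'$. Let $w$ be the profile at which $j,k,l$ report $\tau',\tau,A_l$. For almost every $\tau'$ this profile is regular. It suffices to show that $P_k(a\mid w_{-k})=\infty$ whenever it is.

At $w$, bidder $j$ holds neither $a$ nor $c$, since $\tau'(c)<\pi$. So $l$ holds $a$ by Claim~\ref{cl:eager}, and $k$ holds $c$ by \eqref{eq:buy}. Suppose that $P_k(a)<\infty$, so that $P_k(a)\le b$. Since $k$ receives $c$, Lemma~\ref{lem:menu} gives
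$$P_k(a)-P_k(c)\ge\tau(a)-\tau(c)=b-\theta,\quad\text{and hence}\quad P_k(c)\le\theta.$$
Let $k$ switch to a valuation $v_k$ with
$$\theta<v_k(c)<\theta',\qquad b-\theta'<v_k(a)-v_k(c)<b-\theta,$$
and with all other values below $v_k(c)-\theta$. On his menu he strictly prefers $c$ to $a$ and to every other alternative. So he receives $c$ and pays at most $\theta$.

If $j$ now holds $a$, let $j$ and $k$ swap. Bidder $j$ contributes $-(b-\theta')$ to the surplus. Bidder $k$ contributes at least $\min\{v_k(a)-v_k(c),b-\theta\}>b-\theta'$. So the surplus is positive, a contradiction. If $j$ does not hold $a$, he holds something worth at most $\nu'$ to him. The second part of Lemma~\ref{lem:trade} then gives $\zeta'\le v_k(c)$. This contradicts $v_k(c)<\theta'<\zeta'$.
\end{proof}

Apply Claim~\ref{cl:reciprocal} to any regular pivotal valuation of any active bidder. We find bidders $j,k$ and an interval $I_1$ on which $j$ blocks $k$. Some regular valuation of $j$ is pivotal in $I_1$ and excludes $k$. By Claim~\ref{cl:reciprocal} again, $k$ blocks $j$ on an interval $I_2\subseteq I_1$. So $j$ and $k$ block each other on $I_2$.

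Now take a regular valuation of the third bidder $l$ that is pivotal in $I_2$. It excludes $j$ or $k$, and by symmetry we may assume that it excludes $j$. By Claim~\ref{cl:reciprocal}, $j$ blocks $l$ on an interval $I_3\subseteq I_2$. Then almost every valuation of $j$ that is pivotal in $I_3$ is regular and excludes both $k$ and $l$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{app:large}

\begin{proof}
By Theorem~\ref{thm:tied}, we may assume that TB fails. Then $b_1<b_2<b_3\le b_4$. Suppose that a strategy-proof mechanism is Pareto optimal at every profile.

Fix three items $a_1,a_2,c$, let $\theta:=b_1/2$, and choose $\eta>0$ with $b_2+\eta<b_3$. All values that we do not mention are $0$. Bidders~3 and~4 are \emph{helpers}. They value $a_1,a_2,c$ at $b_1+2\eta$, $b_2+2\eta$ and $\theta+2\eta$, respectively. For $i=1,2$, let $A_i$ be the valuation that values only $a_i$, at $b_i+\eta$. The second part of Lemma~\ref{lem:trade} implies the following.

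\medskip\noindent
$(*)$ If a bidder $l\in\{1,2\}$ holds $a_l$ and values it at $b_l+\eta$ or less, then each helper holds one of $a_1,a_2,c$.

\medskip\noindent
Let $\{j,l\}=\{1,2\}$ and let $l$ report $A_l$. We show that $P_j(a_j)<\infty$. Suppose not, and let $\pi:=P_j(c)$.

First suppose that $\pi\le\theta$. Let $j$ value $c$ at $b_j$ and $a_j$ at $3b_j$. He receives $c$. Some helper holds $a_j$. For otherwise one of the helpers holds nothing of value, and could be given $a_j$ at no loss to anyone. Let $j$ swap with the helper who holds $a_j$. The helper loses $b_j-\theta$, while $\Delta_j=2b_j>b_j-t_j\ge b_j-\theta$. This contradicts Lemma~\ref{lem:trade}.

Next suppose that $\pi>\theta$. Let $j$ value only $c$, at some $y$ with $\theta<y<\min\{\pi,b_1\}$. He does not receive $c$. We claim that $l$ holds $a_l$. If not, then $l$ pays $0$, and giving him $a_l$ contributes $b_l$ to the surplus. If no helper holds $a_l$, nobody loses. If a helper holds $a_l$, then one of $a_j$ and $c$ is not held by a helper, and so is of no value to its holder, if any. Moving the helper to this item contributes at least $\theta-b_l$. In both cases the surplus is positive. This proves the claim, and so $P_l(a_l)\le b_l$.

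Now lower the value of $l$ for $a_l$ to $b_l+\eta'$, where $0<\eta'<\min\{\eta,y-\theta\}$. Call this profile $w$. At $w$, bidder $l$ still holds $a_l$. By $(*)$, the helpers hold $a_j$ and $c$. Let $k$ be the helper who holds $c$.

We claim that $k$ pays at most $y$ at $w$. Let $k$ instead value only $c$, at some $y'\in(y,b_1)$, and suppose that he does not receive $c$. If the other helper holds $c$, then $a_j$ is of no value to its holder, if any. We can then move that helper to $a_j$ and give $c$ to $k$, which has positive surplus. Otherwise $c$ is unassigned or worth at most $y$ to its holder, contradicting the second part of Lemma~\ref{lem:trade}. So $k$ receives $c$, and $P_k(c\mid w_{-k})\le y'$. Letting $y'$ tend to $y$ proves the claim.

At $w$, bidder $j$ holds nothing of value and pays $0$. Give $c$ to $j$, give $a_l$ to $k$, and give $\emptyset$ to $l$. The surplus is at least
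$$y+\min\{b_l-\theta,\;b_3-y\}-(b_l+\eta')=\min\{y-\theta-\eta',\;b_3-b_l-\eta'\}>0.$$
This contradicts Lemma~\ref{lem:trade}.

Thus $P_j(a_j)\le b_j$ for both $j=1$ and $j=2$ when the other of the two reports $A_l$. Hence, when they report $A_1$ and $A_2$, bidder~1 receives $a_1$ and bidder~2 receives $a_2$. By $(*)$, both helpers then hold $c$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:rent}}\label{app:rent}

\begin{proof}
Let $a_1,a_2$ be the houses with finite ceilings $\kappa_1,\kappa_2$, and let $c$ be the third house. Choose $\theta$ with $0<\theta<\kappa_c$. Label the agents so that the \emph{helpers} 3 and~4 have higher priority than agents 1 and~2 at $a_1$ and at $a_2$. All values that we do not mention are $-1$. The helpers value $a_1,a_2,c$ at $\kappa_1+1$, $\kappa_2+1$ and $\theta+1$, respectively. For $i=1,2$, let $A_i$ be the valuation that values $a_i$ at $\kappa_i+1$.

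At the profiles below, only agents $1,\dots,4$ can hold a house. In each rationing equilibrium, each helper has utility at least $1$, and hence holds one of $a_1,a_2,c$. For otherwise he would envy both $a_1$ and $a_2$, and both would have to be held by the other helper.

Suppose that a strategy-proof rule as in the theorem exists, and define menus as in Lemma~\ref{lem:menu}. Let $\{j,l\}=\{1,2\}$ and let $l$ report $A_l$. We show that $P_j(a_j)<\infty$. Suppose not. For $y>\theta$, let $j$ value $c$ at $y$ and $a_j$ at $\kappa_j+y+1$.

Agent $j$ does not receive $a_j$, so he envies it. Hence $p(a_j)=\kappa_j$, and $a_j$ is held by a helper. Next, $j$ holds $c$. For otherwise his utility is $0$, and $c$ is unassigned or held by a helper. In both cases $p(c)\le\theta<\min\{y,\kappa_c\}$, so $j$ would envy a house whose price is below its ceiling. It follows that the other helper holds $a_l$. So $l$ envies $a_l$, and $p(a_l)=\kappa_l$.

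Both helpers thus have utility exactly $1$. Neither can envy $c$ at a price below its ceiling, so $p(c)\ge\theta$. The price $p(c)=P_j(c)$ does not depend on $y$, and it is at most $y$ for each $y>\theta$. Therefore $p(c)=\theta$.

Now let $j$ swap with the helper who holds $a_j$, at unchanged prices. The helper is indifferent and $j$ is strictly better off. The only remaining envy is that of $l$ for $a_l$, which is at its ceiling and held by a helper. So we obtain a rationing equilibrium with the same prices that Pareto dominates the selected one. This contradicts constrained efficiency.

Thus $P_j(a_j)\le\kappa_j$ for both $j=1$ and $j=2$ when the other of the two reports $A_l$. When they report $A_1$ and $A_2$, they receive $a_1$ and $a_2$. This leaves only $c$ for the two helpers, a contradiction.
\end{proof}

\section{Results for Pareto Optimal Auctions with Budgets}

\begin{table}[h]
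\centering
\caption{Existence of strategy-proof, admissible and Pareto optimal mechanisms.}
\medskip
{\footnotesize
\begin{tabular}{|l|l|l|l|}\hline
Demand & Budgets & Existence & Source\\\hline\hline
Additive, identical units & public & yes & \cite{DLN}\\\hline
Additive, identical units & private & no & \cite{DLN}\\\hline
Additive, heterogeneous items & public & no & \cite{FLSS}\\\hline
Unit demand & none & yes & \cite{Leonard}\\\hline
Unit demand & public, neither TB nor LM & yes & Theorem~\ref{thm:exist}\\\hline
Unit demand & public, LM but not TB & only almost everywhere & Theorems~\ref{thm:exist} and~\ref{thm:large}\\\hline
Unit demand & public, TB & not even almost everywhere & Theorem~\ref{thm:tied}\\\hline
\end{tabular}}
\end{table}

\end{document}
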